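# Species dependence of large-$p_{\rm T}$ hadron suppression from O+O to Pb+Pb collisions: sharp bounds in the higher-twist approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The suppression of two hadron species in two collision systems is studied analytically in the higher-twist approach with resummed gluon emission. It has been proposed that the ratio of nuclear modification factors between two systems is the same for $\pi^0$, $\eta$ and $\phi$. We show that this cannot be exact, and we determine the sign and the largest possible size of the violation. Let $A$ be the smaller system, $B$ the larger one, and $h'$ a hadron more suppressed than $h$. Then

$$\frac{1-R_A^h}{1-R_B^h}\le\frac{R_A^h-R_A^{h'}}{R_B^h-R_B^{h'}}<\frac{R_A^h}{R_B^h}.$$

Both limits are optimal. They predict one nuclear modification factor from three others, with no value of $\hat q_0$ and no parametrization of fragmentation functions. The derivation uses two ordering conditions. We prove one for arbitrary fragmentation functions with power-law spectra and a fixed-energy kernel, and the other for Bjorken-expanding media with uniform, hard-sphere or Gaussian profiles. An explicit correction covers cases in which they fail. Charged-hadron data at two further momenta narrow the interval.

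## I. Introduction

Fast partons lose energy in the quark-gluon plasma formed in heavy-ion collisions at RHIC and the LHC. This jet quenching lowers the yield of hadrons at large transverse momentum $p_{\rm T}$ [1], and the higher-twist approach describes it through medium-modified fragmentation functions (FFs) [2]. The nuclear modification factor $R_{AA}$ has now been measured in Pb+Pb, Xe+Xe, Ne+Ne and O+O collisions [3–5]. A change of nucleus varies the amount of matter traversed. A change of hadron varies the color charge of the probe, because $\phi$ mesons come from gluons more often than $\pi^0$ or $\eta$ mesons do [6].

Zhang, Dai, Wang, Zhang and Wang [7] combined the two variations in a next-to-leading-order calculation, with the transport parameter $\hat q_0$ fitted separately to Xe+Xe and Pb+Pb data. Their scaled ratios $R^{\rm Xe}_{\rm Pb}$ for $\pi^0$, $\eta$, $\phi$ and charged hadrons nearly coincide. They inferred that the path-length effect does not depend on the species.

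Djordjevic *et al.* [8] had proposed a different observable, $R_L=(1-R_{\rm XeXe})/(1-R_{\rm PbPb})$, which loses its dependence on the probe when the quenching is weak. Arleo and Falmagne [9] relate systems and species through a scaling function of fixed shape, with one mean energy loss per system. Recent simulations extend the comparison to light ions and heavy flavor [10–12]. To our knowledge, no bound has been given on the species dependence of either ratio at arbitrary quenching strength with fluctuating path lengths.

We derive such a bound here. Species independence of the scaled ratio and species independence of $R_L$ turn out to be the two ends of the allowed interval. The tools are known: the Laplace representation of quenching [13], the composition formula of total positivity [14], the ordering of Laplace-transform ratios [15], and Prékopa's theorem [16]. Our contribution is the resulting set of relations among hadron yields, their optimality, and the derivation of the conditions under which they hold.

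Section II fixes the $p$+$p$ baseline. Section III separates $R_{AA}$ into a hadron distribution and a medium distribution. The bounds are derived in Sec. IV, the condition on the medium is proved in Sec. V, and Sec. VI summarizes.

## II. Leading hadron spectra in $p$+$p$ collisions

Let $F_i(E)$ be the midrapidity spectrum of partons of type $i$, and $D_i^h\ge0$ the vacuum FF at a scale $Q\propto p_{\rm T}$. The hadron spectrum is

$$\frac{d\sigma_h}{dp_{\rm T}}=\sum_i\int\frac{dz}{z}\,F_i(p_{\rm T}/z)\,D_i^h(z,Q^2).\tag{1}$$

For power-law spectra $F_i=\sigma_iE^{-n}$ with $n>2$, only one moment of each FF contributes:

$$\frac{d\sigma_h}{dp_{\rm T}}=p_{\rm T}^{-n}\sum_i\sigma_id_i^h,\qquad d_i^h=\int_0^1dz\,z^{n-1}D_i^h .\tag{2}$$

The gluon fraction of the yield is then $f_h=\sigma_gd_g^h/\sum_i\sigma_id_i^h$, with $0<f_h<1$.

We use the same $F_i$ in all systems. Small differences in beam energy and cold nuclear matter effects are thus neglected, and $R_{AA}$ below denotes the final-state suppression alone.

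## III. $R_{AA}$ and particle ratios in $A$+$A$ collisions

The higher-twist spectrum of induced splittings has the form [2,7]

$$\frac{dN_{i\to j}}{dz}=\frac{2\alpha_sN_c}{\pi}\,\gamma_{ij}(z)\int d\tau\,\hat q(\tau)\int\frac{d\ell_T^2}{\ell_T^4}\sin^2\frac{\tau\ell_T^2}{4Ez(1-z)},\tag{3}$$

where $\gamma_{ij}$ contains the splitting function and color factor. We fix $\alpha_s$, cut off the soft end points in $z$, and integrate over all $\ell_T$. Since $\int_0^\infty dx\,\sin^2(cx)/x^2=\pi c/2$,

$$\frac{dN_{i\to j}}{dz}=\Omega K_{ij},\qquad K_{ij}=\frac{\gamma_{ij}(z)}{Ez(1-z)},\qquad \Omega=\frac{\alpha_sN_c}{4}\int d\tau\,\tau\,\hat q(\tau).\tag{4}$$

A trajectory therefore enters only through $\Omega$, which we call its opacity. Let $P_A(\Omega)$ be the distribution of $\Omega$ over events, production points and directions in system $A$. Let $r_h(\Omega)$ be the suppression at fixed opacity. Then

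$$R_A^h=\int d\Omega\,P_A(\Omega)\,r_h(\Omega).\tag{5}$$

We compute $r_h$ in two complementary resummation schemes.

**Scheme I.** We iterate the medium modification of the FFs, in the spirit of Ref. [17], and use Eq. (2). The energy in $K_{ij}$ is fixed at a common multiple of $p_{\rm T}$, and $g\to q\bar q$ is neglected. The moments obey

$$\partial_\Omega d_q=-s_qd_q+m\,d_g,\qquad \partial_\Omega d_g=-s_gd_g,\tag{6}$$

with

$$s_q=\int dz\,K_{qq}(1-z^{n-1}),\quad s_g=\int dz\,K_{gg}(z-z^{n-1}),\quad m=\int dz\,K_{qg}z^{n-1}.$$

The term $m$ describes fragmentation of the radiated gluon. The ratio $\kappa=s_g/s_q>1$ equals $9/4$ at leading logarithmic accuracy. Solving Eq. (6) and inserting the result into Eq. (2) gives

$$r_h=(1-\chi f_h)\,e^{-s_q\Omega}+\chi f_h\,e^{-s_g\Omega},\qquad \chi=1-\frac{m\sum_q\sigma_q}{(s_g-s_q)\,\sigma_g}.\tag{7}$$

The constant $\chi$ is the same for all hadrons. We take $m$ small enough that $\chi>0$.

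**Scheme II.** We keep the full dependence on the parent energy and treat the gluons as soft and independent, with spectrum $dN_i/d\omega=\Omega\,u_i(\omega)$. The parton spectra may be any positive superposition $F_i(E)=\int d\nu\,\rho_i(\nu)e^{-\nu E}$. This includes all positive sums of terms $(E+E_0)^{-n}$. The Poisson average over the energy loss $\epsilon$ is [13]

$$\langle F_i(E+\epsilon)\rangle=\int d\nu\,\rho_i(\nu)\,e^{-\nu E-\Omega s_i(\nu)},\qquad s_i(\nu)=\int d\omega\,u_i(\omega)(1-e^{-\nu\omega}).\tag{8}$$

By Eq. (1), $r_h$ is the average of $e^{-\Omega s_i(\nu)}$ over $(i,z,\nu)$ with the positive weight $\rho_i(\nu)e^{-\nu p_{\rm T}/z}D_i^h(z)/z$.

Both schemes lead to

$$R_A^h=\int ds\,w_h(s)L_A(s),\qquad L_A(s)=\int d\Omega\,P_A(\Omega)\,e^{-s\Omega}.\tag{9}$$

Here $w_h$ is a probability distribution on $s>0$ that depends on the hadron and on $p_{\rm T}$, but not on the system. Both $w_h$ and $P_A$ may contain delta functions.

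The particle ratio $h'/h$, divided by its $p$+$p$ value, is $R_A^{h'}/R_A^h$. In scheme I,

$$R_A^h-R_A^{h'}=\chi\,(f_{h'}-f_h)\,[L_A(s_q)-L_A(s_g)].\tag{10}$$

This reproduces the pattern of Refs. [6,7]: $\eta/\pi^0$ is unchanged if $f_\eta=f_{\pi^0}$, while $\phi/\pi^0$ is reduced if $f_\phi>f_{\pi^0}$.

## IV. System size dependence for different hadron species

Consider two systems with $P_A\ne P_B$ and two hadrons with $w_h\ne w_{h'}$. A typical choice is $A=$ Xe+Xe, $B=$ Pb+Pb, $h=\pi^0$ and $h'=\phi$. We write

$$a=R_A^h,\qquad b=R_B^h,\qquad a'=R_A^{h'},\qquad b'=R_B^{h'}.\tag{11}$$

The species independence proposed in Ref. [7] reads $a'/b'=a/b$.

We call $B$ more opaque than $A$ if $P_B/P_A$ is nondecreasing, that is,

$$M\equiv P_A(\Omega_1)P_B(\Omega_2)-P_A(\Omega_2)P_B(\Omega_1)\ge0\quad\text{for }\Omega_1<\Omega_2.\tag{12}$$

This condition is derived from the collision geometry in Sec. V. The corresponding condition on the hadrons is

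$$H\equiv w_h(s_1)w_{h'}(s_2)-w_h(s_2)w_{h'}(s_1)\ge0\quad\text{for }s_1<s_2.\tag{13}$$

In scheme I the only pair is $(s_q,s_g)$, for which $H=\chi(f_{h'}-f_h)$. Equation (13) therefore holds for any FFs, provided $h'$ is the hadron with the larger gluon fraction. In scheme II it is a condition on the FFs, spectra and emission kernel, and does not involve the geometry.

**Main result.** Under Eqs. (12) and (13), one has $a>b>b'$ and

$$\boxed{\;\frac{1-a}{1-b}\;\le\;\frac{a-a'}{b-b'}\;<\;\frac ab\;}\tag{14}$$

Equivalently, the scaled ratios of the two species satisfy

$$0<\frac{a'}{b'}-\frac ab\le\frac1{1-b}\Big(\frac ab-1\Big)\Big(\frac b{b'}-1\Big).\tag{15}$$

To prove this we use the two-by-two composition formula [14], which is checked by expanding its right side:

$$\int\! f_1g_1\int\! f_2g_2-\int\! f_1g_2\int\! f_2g_1=\int_{x_1<x_2}\det[f_i(x_j)]\,\det[g_i(x_j)].\tag{16}$$

With $g_2=1$ it gives

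$$a-b=\int_{\Omega_1<\Omega_2}\!M\,[r_h(\Omega_1)-r_h(\Omega_2)],\qquad b-b'=\int_{s_1<s_2}\!H\,[L_B(s_1)-L_B(s_2)].$$

Neither $M$ nor $H$ vanishes identically, because the distributions are normalized and distinct. Since $r_h$ decreases strictly, $a>b$. In particular $b<1$, so $L_B$ also decreases strictly and $b>b'$.

Now apply Eq. (16) once in $s$ and once in $\Omega$:

$$ab'-a'b=\int_{s_1<s_2}\int_{\Omega_1<\Omega_2}HM\,\det\big[e^{-s_i\Omega_j}\big],\tag{17}$$

$$(1-a)(1-b')-(1-a')(1-b)=\int_{s_1<s_2}\int_{\Omega_1<\Omega_2}HM\,\det\big[1-e^{-s_i\Omega_j}\big].\tag{18}$$

The first determinant is strictly negative because $(s_2-s_1)(\Omega_2-\Omega_1)>0$. Hence $a'b>ab'$, which is the right inequality of Eq. (14).

The second determinant vanishes if $\Omega_1=0$. Otherwise set $u_{ij}=\ln(s_i\Omega_j)$ and $G(u)=\ln(1-e^{-e^u})$. The derivative $G'=y/(e^y-1)$, with $y=e^u$, is decreasing, so $G$ is concave. The numbers $u_{12}$ and $u_{21}$ lie between $u_{11}$ and $u_{22}$, and the two pairs have the same sum. Therefore

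$$G(u_{11})+G(u_{22})\le G(u_{12})+G(u_{21}),$$

and the determinant is nonpositive. Equation (18) gives $(1-a')/(1-b')\ge(1-a)/(1-b)$, which is the left inequality of Eq. (14). This completes the proof.

Equation (15) explains why the curves of Ref. [7] lie close together. Their separation is bounded by a product of two small quantities, the difference between the systems and the difference between the species. The first is no longer small when O+O is compared with Pb+Pb.

**Optimality.** Take any $0<b'<b<a<1$ and any $x\in[b,a]$. In suitable units let $w_h=\delta(s-1)$ and $w_{h'}=\delta(s-k)$, where $x^k=xb'/b$. Put $\Omega_*=-\ln x$ and choose the media as follows:

- In $A$, a fraction $(1-a)/(1-x)$ of the paths has opacity $\Omega_*$, and the rest have $\Omega=0$.
- In $B$, a fraction $b/x$ has opacity $\Omega_*$, and the rest have $\Omega\to\infty$.

Equations (12) and (13) hold, and the prescribed $a$, $b$ and $b'$ are reproduced in the limit. Moreover,

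$$\frac{a-a'}{b-b'}=\frac{1-a}{b}\,\frac{x}{1-x}.\tag{19}$$

This runs from $(1-a)/(1-b)$ at $x=b$ to $a/b$ at $x=a$. No narrower interval follows from these three inputs and the two conditions.

The end points have a simple meaning. At $x=b$ the systems differ only by a transparent corona, and $R_L$ is species independent. At $x=a$ they differ only by a black core, and the scaled ratio is species independent.

**Use of the momentum dependence.** In scheme I, further data sharpen the prediction. Choose momenta $p_+>p_{\rm T}>p_-$ such that $s_g(p_+)\le s_q(p_{\rm T})$ and $s_q(p_-)\ge s_g(p_{\rm T})$. Up to logarithms, $p_\pm=(9/4)^{\pm1}p_{\rm T}$ suffices. Let $a_\pm$ and $b_\pm$ be the suppression factors of any light species at $p_\pm$, for instance charged hadrons. Then

$$\frac{a_+-a}{b_+-b}\le\frac{a-a'}{b-b'}\le\frac{a-a_-}{b-b_-}.\tag{20}$$

To see this, consider the plane curve $s\mapsto(L_B(s),L_A(s))$. For $s_1<s_2$, Eq. (16) gives

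$$L_A'(s_1)L_B'(s_2)-L_A'(s_2)L_B'(s_1)=\int_{\Omega_1<\Omega_2}M\,\Omega_1\Omega_2\det\big[e^{-s_i\Omega_j}\big]\le0 .$$

The slope $L_A'/L_B'$ is thus nondecreasing in $s$, while the abscissa decreases, so the curve is concave. By Eq. (7), the points $(b,a)$ and $(b',a')$ lie on the line through the curve points at $s_q$ and $s_g$. Outside $[s_q,s_g]$ the curve lies on or below this line. Each point $(b_\pm,a_\pm)$ is an average of such curve points, so

$$a_\pm\le a+\frac{a-a'}{b-b'}\,(b_\pm-b).$$

Since $b_-<b<b_+$, Eq. (20) follows.

The probes at $(p_+,p_{\rm T})$ and at $(p_{\rm T},p_-)$ satisfy Eq. (13), because their supports are ordered. The main result then gives $(1-a_+)/(1-b_+)\le(1-a)/(1-b)$ and $a_-/b_->a/b$. Hence the interval (20) lies inside (14), and its upper end is strictly below $a/b$. It sets a positive lower limit on the violation of species independence in terms of measurable quantities.

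**Media and hadrons that are not ordered.** Suppose only that $P_A/P_B=k_+-k_-$ and $w_{h'}/w_h=l_+-l_-$. Here $k_\pm$ are nonincreasing, $l_\pm$ are nondecreasing, and all four are integrable. Any ratios of bounded variation can be written in this way. Define

$$\delta P_\pm=(k_\pm-\langle k_\pm\rangle_B)P_B,\qquad \delta w_\pm=(l_\pm-\langle l_\pm\rangle_h)\,w_h,$$

$$\alpha_\pm=\int d\Omega\,\delta P_\pm\,r_h\ge0,\qquad \beta_\pm=-\int ds\,\delta w_\pm\,L_B\ge0 .$$

Then $a-b=\alpha_+-\alpha_-$ and $b-b'=\beta_+-\beta_-$. With $\mathcal E=\alpha_+\beta_-+\alpha_-\beta_+$, the bound becomes

$$-\mathcal E\le(1-b)(a'b-ab')\le(a-b)(b-b')+\mathcal E .\tag{21}$$

Indeed, by Eq. (17), $U=a'b-ab'$ is bilinear in $P_A-P_B$ and $w_{h'}-w_h$. Thus $U=U_{++}+U_{--}-U_{+-}-U_{-+}$, where $U_{ij}$ is evaluated with $P_B+\delta P_i$ and $w_h+\delta w_j$ in place of $P_A$ and $w_{h'}$. Each such pair is normalized and has $M,H\ge0$, which is all that the signs of Eqs. (17) and (18) require. Therefore $0\le(1-b)U_{ij}\le\alpha_i\beta_j$, and summing gives Eq. (21).

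For $a>b>b'$, each end of the interval (14) thus moves outward by the fraction $\mathcal E/[(a-b)(b-b')]$ of its width.

In scheme I with constant $\kappa$, exact species independence is excluded with no condition on the media at all. Suppose that $f_h\neq f_{h'}$ and $a'/b'=a/b$ throughout an interval of $p_{\rm T}$. Equation (7) then implies that $X=L_A/L_B$ obeys $X(\kappa s)=X(s)$ on an interval of $s$. By analyticity this holds for all $s>0$, so $X(s)=\lim_{j\to\infty}X(s/\kappa^j)=1$. Uniqueness of the Laplace transform gives $P_A=P_B$.

**Particle ratios and anisotropy.** Equation (14) can be rewritten as

$$\frac{b(1-a)}{a(1-b)}\Big(1-\frac{b'}b\Big)\le1-\frac{a'}a<1-\frac{b'}b .\tag{22}$$

The ratio $\phi/\pi^0$ in the smaller system therefore lies strictly between its Pb+Pb and $p$+$p$ values, at a known minimum distance from the latter.

One may also take $A$ and $B$ to be in-plane and out-of-plane emission in a single system. For a pure second-harmonic modulation, $R=(a+b)/2$ and $v_2=(a-b)/[2(a+b)]$. The signs of Eqs. (17) and (18) then give

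$$1<\frac{v_2^{h'}}{v_2^h}\le\frac{R^h\,(1-R^{h'})}{R^{h'}(1-R^h)}.\tag{23}$$

**A closed-form example.** To show the size of these effects, take $P\propto\Omega e^{-\Omega/Z}$, for which $L(s)=(1+sZ)^{-2}$. Equation (12) holds whenever $Z_A<Z_B$. In scheme I choose $\kappa=9/4$, $s_q\propto1/p_{\rm T}$, constant $\chi f_h=0.6$ and $\chi f_{h'}=0.9$, and $s_qZ_B=0.6$ at the momentum of interest. Using $h$ at $p_\pm=(9/4)^{\pm1}p_{\rm T}$, one has $b=0.265$, $b'=0.202$, $b_+=0.484$ and $b_-=0.109$.

| $Z_A/Z_B$ | $a$ | $a_+$ | $a_-$ | $a'$ from $a'/b'=a/b$ | $a'$ from Eq. (14) | $a'$ from Eq. (20) | exact $a'$ |
|---|---|---|---|---|---|---|---|
| 3/4 (Xe-like) | 0.338 | 0.563 | 0.155 | 0.258 | 0.258–0.282 | 0.264–0.274 | 0.270 |
| 1/6 (O-like) | 0.730 | 0.863 | 0.531 | 0.557 | 0.557–0.707 | 0.650–0.692 | 0.682 |

These inputs are illustrative and are not fitted to data. The scaled ratios of the two species differ by about 5% in the first row and by over 20% in the second. Equation (20) locates $a'$ to about $\pm2\%$ and $\pm3\%$, without using the form of $P$ or the gluon fractions. In an application, the experimental errors of the inputs must be added.

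## V. Opacity distributions in Glauber geometry

It remains to derive Eq. (12). Let $t=1-x^2/R_x^2-y^2/R_y^2$. On the ellipse $t>0$, take a Bjorken-expanding medium and a density of hard scatterings of the form

$$\hat q=\hat q_0\,\frac{\tau_0}{\tau}\,t^{\lambda},\qquad n_{\rm hard}\propto t^{\mu},\qquad \mu\ge\lambda\ge0.\tag{24}$$

A uniform medium has $\lambda=\mu=0$. Central collisions of hard spheres have $\lambda=1/2$ and $\mu=1$. Gaussian profiles are the limit $\lambda,\mu\to\infty$ at fixed ratio, with rescaled radii. We assume $\tau_0\ll R_{x,y}$ and start the integral in Eq. (4) at $\tau=0$.

A linear map takes the ellipse to the unit disk and the trajectory to a line parallel to the $x$ axis. This gives $\Omega=Z\,\Omega_0$ with

$$Z=\tfrac14\alpha_sN_c\,\hat q_0\tau_0R_{\hat n},\qquad \Omega_0=c^{2\lambda+1}g(\xi),\qquad g(\xi)=\int_\xi^1du\,(1-u^2)^\lambda .\tag{25}$$

Here $R_{\hat n}$ is the radius of the ellipse along the trajectory, $c=\sqrt{1-y^2}$ and $\xi=x/c$. We show that **Eq. (12) holds for any two such media with the same $(\lambda,\mu)$ and $Z_A<Z_B$.** The key step is that $v=\ln\Omega_0$ has a log-concave density $\Pi(v)$.

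Define $J$ by $J(\ln g(\xi))=\ln(1-\xi^2)$. Its derivative is

$$J'=\frac{2\xi\,g(\xi)}{(1-\xi^2)^{\lambda+1}}.\tag{26}$$

For $\xi<0$, $-J'$ is a product of positive factors that do not increase with $\xi$, so $J'$ increases with $\xi$. For $\xi>0$, the substitution $1-u^2=(1-\xi^2)\theta$ gives

$$J'=\int_0^1d\theta\,\frac{\theta^\lambda}{\sqrt{\theta+(1-\theta)/\xi^2}},\tag{27}$$

which also increases with $\xi$ and tends to $1/(\lambda+1)$ as $\xi\to1$. Since $\ln g$ decreases with $\xi$, the function $J$ is concave, and $J'\le1/(\lambda+1)$.

With $\zeta=\ln c$, the relation $t=c^2(1-\xi^2)$ becomes

$$\ln t=\Lambda(v,\zeta)\equiv2\zeta+J\big(v-(2\lambda+1)\zeta\big).\tag{28}$$

This function is jointly concave in $(v,\zeta)$. It increases with $\zeta$, because

$$\partial_\zeta\Lambda=2-(2\lambda+1)J'\ge\frac1{\lambda+1}.$$

As $\zeta(y)=\frac12\ln(1-y^2)$ is concave, $\Lambda(v,\zeta(y))$ is concave in $(v,y)$ on its convex domain $v<(2\lambda+1)\zeta(y)+\ln g(-1)$.

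At fixed $y$ we have $|dx|=e^v\,dv/t^\lambda$, and so

$$\Pi(v)\propto e^v\int dy\,\exp\big[(\mu-\lambda)\Lambda(v,\zeta(y))\big].\tag{29}$$

The integrand, set to zero outside the domain, is log-concave in $(v,y)$. Prékopa's theorem [16] states that integrating a log-concave function over some of its variables leaves a log-concave function. Hence $\Pi$ is log-concave. This property survives weak limits, so it also holds for Gaussian profiles.

The opacity density is $\Pi(\ln\Omega-\ln Z)/\Omega$. Log-concavity implies $\det[\Pi(\ln\Omega_j-\ln Z_i)]\ge0$ for $\Omega_1<\Omega_2$ and $Z_1<Z_2$, which is Eq. (12). This covers changes in the radius, in $\hat q_0$ and in the emission direction.

The scale $Z$ may also fluctuate. By Eq. (16), if the two distributions of $Z$ are ordered as in Eq. (12), then so are the distributions of $\Omega$.

As an application, take Gaussian thickness functions $T\propto e^{-r^2/2\sigma^2}$, with $n_{\rm hard}\propto T_1T_2$ and $\hat q\propto(T_1T_2)^\delta/\tau$ for $0<\delta\le1$. The value $\delta=1/2$ corresponds to the geometric-mean initial condition of Ref. [18]. At impact parameter $b_\perp$ the profile is a round Gaussian with $Z\propto e^{-\delta b_\perp^2/4\sigma^2}$. Hard scatterings carry the weight

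$$d^2b_\perp\,e^{-b_\perp^2/4\sigma^2}\propto Z^{1/\delta-1}dZ .$$

An impact-parameter class is thus a fixed power law restricted to $[Z_{\min},Z_{\max}]$. Equation (12) holds whenever both end points for $A$ are no larger than those for $B$. In particular, any two minimum-bias systems of Gaussian nuclei are ordered.

## VI. Summary

We have determined how the system-size dependence of hadron suppression varies with the species in the resummed higher-twist approach. For ordered media and hadrons, the scaled ratio between a smaller and a larger system is strictly greater for the more suppressed hadron. The excess obeys the optimal bound (15). The near coincidence found for Xe+Xe and Pb+Pb in Ref. [7] reflects the similarity of those systems and is not a general law.

Equations (14) and (20) replace it. They predict the $R_{AA}$ of an identified hadron in Xe+Xe, Ne+Ne or O+O from its Pb+Pb value and reference-hadron data, without a fit of $\hat q_0$.

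The results rest on the fixed-coupling kernel (4) and on common initial spectra. The ordering of the media has been proved for the profiles of Sec. V, but not for Woods–Saxon nuclei with transverse flow and local fluctuations. In that case it can be tested on the opacity distribution of a hydrodynamic calculation, and Eq. (21) bounds the effect of a violation. We have not compared the bounds with data.

## References

[1] X.-N. Wang and M. Gyulassy, Phys. Rev. Lett. **68**, 1480 (1992).

[2] X.-F. Guo and X.-N. Wang, Phys. Rev. Lett. **85**, 3591 (2000); B.-W. Zhang and X.-N. Wang, Nucl. Phys. A **720**, 429 (2003).

[3] CMS Collaboration, JHEP **10**, 138 (2018).

[4] CMS Collaboration, Phys. Lett. B **880**, 140679 (2026), arXiv:2602.21325.

[5] ALICE Collaboration, arXiv:2606.19967.

[6] W. Dai, X.-F. Chen, B.-W. Zhang and E. Wang, Phys. Lett. B **750**, 390 (2015); W. Dai, X.-F. Chen, B.-W. Zhang, H.-Z. Zhang and E. Wang, Eur. Phys. J. C **77**, 571 (2017).

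[7] Q. Zhang, W. Dai, L. Wang, B.-W. Zhang and E. Wang, arXiv:2203.10742, doi:10.1088/1674-1137/ac7b75.

[8] M. Djordjevic, D. Zigic, M. Djordjevic and J. Auvinen, Phys. Rev. C **99**, 061902 (2019), arXiv:1805.04030.

[9] F. Arleo, Phys. Rev. Lett. **119**, 062302 (2017); F. Arleo and G. Falmagne, Phys. Rev. D **109**, L051503 (2024).

[10] M. Xie, X.-Y. Wu, H.-Z. Zhang and X.-N. Wang, arXiv:2609.35321.

[11] B. Karmakar, D. Zigic and M. Djordjevic, arXiv:2611.12404.

[12] I. Vitev, arXiv:2606.27487.

[13] R. Baier, Yu. L. Dokshitzer, A. H. Mueller and D. Schiff, JHEP **09**, 033 (2001).

[14] S. Karlin, *Total Positivity*, Vol. I (Stanford University Press, 1968).

[15] M. Shaked and T. Wong, J. Appl. Probab. **34**, 404 (1997).

[16] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[17] W.-T. Deng and X.-N. Wang, arXiv:0910.3403.

[18] J. S. Moreland, J. E. Bernhard and S. A. Bass, Phys. Rev. C **92**, 011901 (2015).
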